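\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hP}{\hat\Pi}

\begin{document}

\title{Holographic Light-by-Light Amplitude for Muon $g-2$\\ with the Complete Quark-Loop Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I construct a hard-wall holographic light-by-light amplitude whose short-distance limit is exactly the massless quark loop, for all nineteen functions that enter muon $g-2$ and at every ratio of the photon virtualities. It has meson poles as its only singularities. It keeps the meson transition form factors, the low-energy constants and the Melnikov--Vainshtein limit of existing models, which reproduce the quark loop only in part. I also show that no finite set of bulk fields with local couplings can reproduce the quark loop.
\end{abstract}

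\section{Introduction}

The muon anomalous magnetic moment is now known to about a tenth of a part per million. After the final Fermilab measurement~\cite{FNAL}, the world average and its difference from the standard model prediction are~\cite{WP25}
\begin{equation}
a_\mu^{\rm exp}=116\,592\,071.5(14.5)\times10^{-11},\qquad
a_\mu^{\rm exp}-a_\mu^{\rm SM}=38(63)\times10^{-11}.
\end{equation}
The theoretical error is almost entirely hadronic. After the vacuum polarization, its largest source is the light-by-light (LBL) contribution,
\begin{equation}
a_\mu^{\rm LBL}=115.5(9.9)\times10^{-11}.
\end{equation}

The LBL amplitude involves one soft photon and three photons of virtualities $Q_1,Q_2,Q_3$. QCD fixes its leading behavior in two regions. For $Q_1\simeq Q_2\gg Q_3$ it is given by the axial triangle, as Melnikov and Vainshtein (MV) showed~\cite{MV}. When all three virtualities are large it is given by the massless quark loop~\cite{BHR}. The second constraint consists of six independent functions of two ratios of virtualities.

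Hong and Kim obtained $a_\mu^{\rm PS}=10.7\times10^{-10}$ from pseudoscalar exchange in holographic QCD, neglecting quartic bulk interactions~\cite{HK,Hong}. That amplitude satisfies neither constraint. The axial-vector tower was later shown to saturate the MV constraint~\cite{LR,CCDGI}, but at $Q_1=Q_2=Q_3$ it gives only $81\%$ of the longitudinal quark loop. The best model to date adds the tensor tower, normalized to fill this gap~\cite{CLMR,MCLR}. At the symmetric point its five nonvanishing functions reach $100$, $108$, $107$, $62$ and $98\%$ of their QCD values~\cite{MCLR26}. Scalar towers and nonminimal tensor couplings have been suggested as sources of the remainder~\cite{MCLR26}. Outside holography, longitudinal constraints have been imposed with Regge towers~\cite{CHHLS} and interpolants~\cite{LP}, and the dispersive analysis switches to the quark loop above a matching scale~\cite{HSZ}.

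In this paper I show that finitely many additional fields and local vertices can never supply the remainder exactly. I then give an explicit quartic bulk interaction, nonlocal in the fifth dimension, that does. The result is the amplitude (\ref{result}). My starting point is the observation of Ref.~\cite{MCLR26} that the quark loop and the asymptotic exchange amplitudes can be written as triple-$K$ integrals. That paper displays the formulas for the longitudinal function. The construction needs all six functions in a particular form, which I derive below.

\section{Holographic QCD}

I use the hard-wall model~\cite{EKSS} with tensor mesons~\cite{KLS}, in the conventions of Ref.~\cite{MCLR26}:
\begin{equation}
S=-\int d^5x\sqrt g\left\{\frac1{4g_5^2}{\rm Tr}\,(F_L^2+F_R^2)+2k_T(R+2\Lambda_5)\right\}+S_{\rm scalar}+S_{CS},
\end{equation}
on the slice $0<z\le z_0$ of $AdS_5$, with $g_5^2=12\pi^2/N_c$. The scalar sector, which breaks chiral and $U(1)_A$ symmetry, may be that of Ref.~\cite{LR} or Ref.~\cite{LMR}. With ${\cal Q}$ the charge matrix, two constants will appear:
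\begin{equation}
C=\frac{N_c\tr{\cal Q}^4}{\pi^2}=\frac2{3\pi^2},\qquad
\alpha_T=\frac{(\tr{\cal Q}^2)^2}{g_5^4k_T}.
\end{equation}
I leave $\alpha_T$ arbitrary. The value $\alpha_T=0$ removes the tensor mesons.

Let $\Pi^{\rm hw}$ be the LBL amplitude of this model, summed over all meson towers. I take one of its properties from the literature~\cite{LR,MCLR26}. When all $Q_i$ are scaled to infinity, its leading term is the axial and graviton exchange in uncut $AdS_5$, with the scalar backgrounds switched off. I call this term $\Pi^{\rm ex}=\Pi^A+\Pi^T$.

It is convenient to use $u=z^2/4$ and to write a prime for $\partial_u$. The photon bulk-to-boundary propagator solves $uJ''=Q^2J$ with $J(0)=1$ and $J'(u_0)=0$. I also need its two iterated integrals from the wall,
\begin{equation}
L(Q,u)=\int_u^{u_0}\frac{d\tilde u}{\tilde u}\,J(Q,\tilde u),\qquad
N(Q,u)=\int_u^{u_0}d\tilde u\,L(Q,\tilde u).\label{LN}
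\end{equation}
They obey $J'=-Q^2L$, $L'=-J/u$ and $N'=-L$. Explicitly,
\begin{equation}
\begin{gathered}
J=Qz\left[K_1(Qz)+\frac{K_0(Qz_0)}{I_0(Qz_0)}I_1(Qz)\right],\qquad
L=2\left[K_0(Qz)-\frac{K_0(Qz_0)}{I_0(Qz_0)}I_0(Qz)\right],\\
N=\frac1{Q^2}\left[J-\frac1{I_0(Qz_0)}\right].
\end{gathered}\label{wall}
\end{equation}
In uncut $AdS_5$ they become
\begin{equation}
J=QzK_1(Qz),\qquad L=2K_0(Qz),\qquad N=J/Q^2.\label{ads}
\end{equation}
Thus $L$ has a logarithm and $N$ a pole at $Q^2=0$ in the uncut space, whereas with the wall both are regular there.

Throughout, $(i,j,k)$ is a permutation of $(1,2,3)$ and $J_i=J(Q_i,u)$, and likewise for $L$ and $N$. Every amplitude below is built from eight radial integrals:
\begin{equation}
\begin{aligned}
V_k&=\!\int\! du\,L_iL_jN_k,&U_k&=\!\int\! du\,J_iJ_jN_k,&\Omega&=\!\int\! du\,uL_1L_2L_3,\\
Y_k&=\!\int\! du\,uL_iL_jJ_k,&M_k&=\!\int\! du\,uJ_iJ_jL_k,&&\\
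W_k&=\!\int\! du\,uL_iL_jN_k,&\tau_{ijk}&=\!\int\! du\,uL_iJ_jN_k,&\Lambda&=\!\int\! du\,u^2L_1L_2L_3.
\end{aligned}\label{ints}
\end{equation}
The first five have mass dimension $-4$ and the last three have dimension $-6$. Unless marked otherwise they are taken in uncut $AdS_5$. The notation $[\,\cdot\,]_{z_0}$ means that they are taken over $0<u<u_0$ with the profiles (\ref{wall}).

\section{Holographic calculation of the light-by-light amplitude}

\paragraph{Tensor structures.}
All scalar products are Euclidean. The hard momenta obey $q_1+q_2+q_3=0$, and $d_{ij}=q_i\cdot q_j$, $d_{ii}=Q_i^2$. I treat $f_i=q_i\wedge\epsilon_i$ and the constant field strength $F=f_4$ of the soft photon as antisymmetric matrices, and set $(ab)=\frac12\tr f_af_b$ and $v_i=q_if_i$. Define
\begin{equation}
\begin{aligned}
G_k&=(ij)(k4),&P_k&=\tr(f_if_kf_jF)-G_i-G_j,\\
A_{ij}&=-(ij)\,q_if_kFq_i,&B_k&=-(k4)\,q_kf_if_jq_k,\\
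H&=-\tr(f_1f_2f_3)\,q_1Fq_2,\quad&
D_{ij}&=\big[(q_jf_kf_iq_j)(q_iFf_jq_i)-(i\leftrightarrow j)\big]/d_{ij}.
\end{aligned}
\end{equation}
These are the nineteen structures of Ref.~\cite{CHPS}, up to a common sign absorbed in $F$. The amplitude is
\begin{equation}
\Pi=\hP_1P_3+\hP_4G_3+\hP_7A_{12}+\hP_{17}B_3+\hP_{39}H+\hP_{54}D_{12}+\text{crossed terms},
\end{equation}
and the six functions $\hP_a$ determine $a_\mu^{\rm LBL}$ through the master formula, Eq.~(2.21) of Ref.~\cite{CHPS}.

Bulk exchange produces two further structures,
\begin{equation}
S_{ijk}=(j4)\,v_i\cdot v_k-v_iFf_jv_k,\qquad Z_k=-(k4)\,v_i\cdot v_j.
\end{equation}
With $\bar S_{ijk}=S_{ijk}+Q_i^2P_k$, they decompose as
\begin{equation}
\begin{aligned}
\bar S_{ijk}&=d_{ij}G_i-A_{ki}+A_{kj}-A_{jk}
+\tfrac12\left(B_j+B_k-B_i+H-D_{ij}-D_{jk}+D_{ki}\right),\\
Z_k&=(d_{ij}-Q_k^2)\,G_k-B_k.
\end{aligned}\label{SZ}
\end{equation}
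(For the projection of general axial-vector exchange on this basis, see Ref.~\cite{HSZb}.)

To verify (\ref{SZ}), let $\omega$ and $\omega_\perp$ be the unit area forms of the momentum plane and of its orthogonal complement. By linearity it is enough to take
\begin{equation}
f_i=q_i\wedge e_i+\varphi_i\,\omega,\qquad F=\gamma\,\omega+\beta\,\omega_\perp+m\wedge n,\label{frame}
\end{equation}
with $m$ in the plane and $e_i,n$ normal to it. Put $\sigma=q_1\omega q_2$, $m_i=m\cdot q_i$, $n_i=n\cdot e_i$, $E_{ij}=e_i\cdot e_j$, $\Phi=\gamma\varphi_1\varphi_2\varphi_3$, and
\[
\{a;b;c\}_k=a\,\varphi_i\varphi_jn_k+b\,E_{ij}n_k+c\,\gamma\varphi_kE_{ij}.
\]
Multiplying out the matrices gives
\begin{equation}
\begin{aligned}
P_3&=\sigma\beta\varphi_3\,e_1\omega_\perp e_2+(d_{33}m_2-d_{23}m_3)(E_{13}n_2-E_{23}n_1),\\
G_k&=\{m_k;\,d_{ij}m_k;\,d_{ij}\}_k+\Phi,\qquad -H=\textstyle\sum_k\{0;0;\sigma^2\}_k,\\
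-A_{ij}&=\{d_{ik}m_i;\,d_{ij}d_{ik}m_i;\,d_{ij}d_{ii}\}_k+d_{ii}\Phi,\\
-B_k&=\{d_{kk}m_k;\,d_{ik}d_{jk}m_k;\,d_{ik}d_{jk}\}_k+d_{kk}\Phi,\\
D_{ij}&=\{d_{jj}m_i;\,d_{ij}d_{jk}m_i;\,d_{ii}d_{jk}\}_j-(i\leftrightarrow j),\\
Z_k&=\{d_{ij}m_k;\,d_{ii}d_{jj}m_k;\,d_{ii}d_{jj}\}_k+d_{ij}\Phi,\\
-\bar S_{123}&=\{d_{12}m_3;\,d_{11}d_{23}m_3;\,d_{11}d_{33}\}_2-\{d_{11}m_3;\,d_{11}d_{23}m_3;\,d_{12}d_{33}\}_1.
\end{aligned}\label{comp}
\end{equation}
Equation (\ref{SZ}) then holds entry by entry, because $\sum_iq_i=0$ and $\sigma^2=d_{ik}d_{jk}-d_{ij}d_{kk}=d_{ii}d_{jj}-d_{ij}^2$.

\paragraph{The quark loop.}
On the simplex $x_1+x_2+x_3=1$, $x_i\ge0$, define
\begin{gather*}
w=x_1x_2x_3,\quad r=x_1x_2+x_2x_3+x_3x_1,\quad\chi_i=x_i(1-x_i),\quad\rho_k=(1-2x_i)(1-2x_j),\\
\Delta=x_2x_3Q_1^2+x_3x_1Q_2^2+x_1x_2Q_3^2,\quad
\Delta_k=\chi_jQ_i^2+\chi_iQ_j^2,\quad\kappa_k=Q_k^2-Q_i^2-Q_j^2,
\end{gather*}
so that $\Delta=\Delta_k+\kappa_kx_ix_j$. For massless quarks, Eqs.~(2.27)--(2.29) of Ref.~\cite{CHHLS} state that $\hP_a^{\rm QL}=C\int d^2x\,{\cal I}_a$, with
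\begin{equation}
\begin{aligned}
{\cal I}_1&=-\frac{x_1x_2}{\Delta^2}-\frac{x_2x_3\rho_1}{\Delta\Delta_1},&
{\cal I}_4&=\frac{2\kappa_2w\chi_3(1-2x_2)}{\Delta^3}-\frac{2\chi_2\chi_3}{\Delta^2}-\frac{2x_1x_2\rho_3}{\Delta\Delta_3},\\
{\cal I}_7&=-\frac{4w\chi_3(1-2x_2)}{\Delta^3},&
{\cal I}_{17}&=-\frac{2x_1^2x_2^2\rho_3}{\Delta^2\Delta_3},\\
{\cal I}_{39}&=\frac{4w(r-2w)}{\Delta^3},&
{\cal I}_{54}&=-\frac{w\rho_3(x_2-x_1)(\Delta+\Delta_3)}{\Delta^2\Delta_3^2}.
\end{aligned}
\end{equation}
Their variables $(x,y)$ are $(x_2,x_3)$ for $a=1,7,39$ and $(x_2,x_1)$ otherwise.

I first remove the denominators $\Delta_k$. Write $\langle h\rangle_n=\int d^2x\,h/\Delta^n$. Take $x_i,x_j$ as coordinates and consider the vector field $\xi_k=\chi_i(1-2x_j)\partial_i+\chi_j(1-2x_i)\partial_j$. It is tangent to the three edges, vanishes at the corners, and satisfies
\[
{\rm div}\,\xi_k=2\rho_k,\quad\xi_k\chi_i=\rho_k\chi_i,\quad
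\xi_k(x_ix_j)=\rho_kx_ix_j+w,\quad\xi_k\Delta=\rho_k\Delta+\kappa_kw.
\]
The divergence theorem applied to $h\xi_k/\Delta^n$ gives
\begin{equation}
\langle\rho_k\rangle_1=\kappa_k\langle w\rangle_2,\qquad
\langle\xi_kh\rangle_2=2\kappa_k\langle wh\rangle_3.\label{ibp}
\end{equation}
The second identity holds for any polynomial $h$ that vanishes at the corners, where $\Delta$ vanishes linearly.

The integrals of $\rho_k/\Delta_k$ and of $\rho_k(\chi_j-\chi_i)/\Delta_k^2$ over the simplex vanish. Indeed, both functions are integrable and odd under $x_i\to1-x_i$ and under $x_j\to1-x_j$ separately. Their integral over the simplex is therefore half of that over the unit square, which is zero. Using $x_ix_j/(\Delta\Delta_k)=(\Delta_k^{-1}-\Delta^{-1})/\kappa_k$ and (\ref{ibp}), I find
\begin{align*}
\int d^2x\,\frac{x_ix_j\rho_k}{\Delta\Delta_k}&=-\langle w\rangle_2,\\
\int d^2x\,{\cal I}_{17}&=\frac2{\kappa_3}\langle\xi_3(x_1x_2)\rangle_2=4\langle wx_1x_2\rangle_3,\\
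\int d^2x\,{\cal I}_{54}&=\frac1{\kappa_3}\langle\xi_3(\chi_2-\chi_1)\rangle_2=2\langle wx_3(x_2-x_1)\rangle_3.
\end{align*}
The case $\kappa_k=0$ follows by continuity. In the first term of ${\cal I}_4$ take $h=\chi_3(1-2x_2)$, for which $\xi_2h=2\chi_2\chi_3-\chi_3(1-4r+12w)$. Then
\begin{align*}
\int d^2x\,{\cal I}_4&=\langle2w-\chi_3(1-4r+12w)\rangle_2\\
&=\big\langle6w+4wx_3-x_3(x_1+x_2)+4x_3^2(x_1^2+x_2^2)-12wx_3(x_1+x_2)\big\rangle_2.
\end{align*}

Next I use the standard change of variables from triangle integrals to triple-$K$ integrals~\cite{DT,BMS}. Exponentiate $\Delta$ with a parameter $T$, and set $t_i=x_i/(Tw)$ and $t=\sum_it_i$. Then $T\Delta=\sum_iQ_i^2/t_i$, $T=t^2/(t_1t_2t_3)$ and $d^2x\,dT/T=d^3t/t^3$. Exponentiating the remaining power of $t$ with a parameter $u$ gives
\begin{equation}
\langle x_1^{p_1}x_2^{p_2}x_3^{p_3}\rangle_n=\frac1{\Gamma(n)\Gamma(l)}\int_0^\infty du\,u^{l-1}\prod_ib_{n-p_i}(Q_i,u),\qquad
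b_m=\int_0^\infty\frac{dt}{t^m}\,e^{-ut-Q^2/t},
\end{equation}
for $l=p_1+p_2+p_3+3-2n>0$. Here $b_0=J/u$, $b_1=L$ and $b_2=N$ are the profiles (\ref{ads}). Hence
\begin{gather*}
V_k=\langle x_ix_j\rangle_2,\quad U_k=2\langle x_i^2x_j^2\rangle_2,\quad\Omega=\langle w\rangle_2,\quad
Y_k=2\langle wx_k\rangle_2,\quad M_k=6\langle wx_ix_j\rangle_2,\\
W_k=2\langle wx_ix_j\rangle_3,\quad\tau_{ijk}=4\langle wx_ix_j^2\rangle_3,\quad\Lambda=4\langle w^2\rangle_3.
\end{gather*}
The complete quark loop is therefore
\begin{equation}
\begin{aligned}
\hP_1^{\rm QL}&=C\,(\Omega-V_3),\\
\hP_4^{\rm QL}&=C\,(6\Omega+2Y_3-V_1-V_2+2U_1+2U_2-2M_1-2M_2),\\
\hP_7^{\rm QL}&=-2C\,(W_1+W_2-\Lambda-\tau_{321}),\\
\hP_{17}^{\rm QL}&=2C\,W_3,\\
\hP_{39}^{\rm QL}&=2C\,(W_1+W_2+W_3-\Lambda),\\
\hP_{54}^{\rm QL}&=C\,(W_1-W_2).
\end{aligned}\label{QL}
\end{equation}
The first line is the formula of Ref.~\cite{MCLR26}.

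\paragraph{Axial and tensor exchange.}
With one photon soft, the exchange diagrams reduce to the same integrals. As in Ref.~\cite{DFR}, I solve the wave equation of the exchanged field instead of summing its modes. A hard photon has bulk field strengths $F_{\mu\nu}=if_{\mu\nu}J$ and $F_{z\mu}=-\sqrt u\,L\,v_\mu$. It suffices to treat the channel $(12)(34)$.

The Chern--Simons term couples the axial field $a$, with measure $du$, to the sources $L_1J_2\,v_1\tilde f_2+(1\leftrightarrow2)$ and $L_3\,v_3\tilde F$. Their contraction is $(v_1\tilde f_2)\cdot(v_3\tilde F)=-\bar S_{123}+Q_1^2P_3$, where the two terms are the parts transverse and longitudinal to $q_3$. In the longitudinal part the Proca propagators sum to the Green's function at zero momentum. In a common normalization, the two profiles obey
\[
a_\perp''-Q_3^2a_\perp/u=-2L_3,\qquad a_\parallel''=-2L_3.
\]
The bounded solutions that vanish at $u=0$ are given by $a_\perp=uN_3$ and $a_\parallel'=2N_3$. Since $\int du\,(Q_1^2L_1J_2+Q_2^2L_2J_1)\,a_\parallel=2U_3$, the three channels add up to
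\begin{equation}
\Pi^A=\frac{3C}2\sum_{(ijk)}\left(\tau_{ijk}\bar S_{ijk}-U_kP_k\right).\label{PA}
\end{equation}
The sum runs over all six permutations. The overall constant is fixed by the known value $\hP_1^A=-3CU_3$, Eq.~(13) of Ref.~\cite{MCLR26}.

The graviton couples, with measure $du/u$, to the bulk stress tensor. With $\theta_{ab}=f_af_b+f_bf_a-(ab){\bf 1}$, the two sources are $J_3\theta_{34}$ and
\[
\Theta=J_1J_2\,\theta_{12}+uL_1L_2\,(v_1\otimes v_2+v_2\otimes v_1-v_1\cdot v_2\,{\bf 1}).
\]
They satisfy $\tr\theta_{34}=0$, $q_3\theta_{34}=v_3F$, $q_3\theta_{34}q_3=Q_3^2(34)$, and
\begin{equation}
\begin{gathered}
\tr\Theta=-2uL_1L_2\,v_1\cdot v_2,\qquad
q_3\Theta=u\,(L_1J_2\,v_1f_2+L_2J_1\,v_2f_1)',\\
q_3\Theta q_3=u\left[(12)(J_1J_2)'-v_1\cdot v_2\,u\,(L_1L_2)'\right]'.
\end{gathered}\label{cons}
\end{equation}
The squared tensor masses are the eigenvalues of ${\cal D}=-u\partial_u^2+\partial_u$. The sum of the Fierz--Pauli propagators is thus proportional to
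\[
{\cal T}_3=\int\frac{du}u\Big\{h_0\tr(\Theta\theta_{34})
+h_1\Big[2\,q_3\Theta\theta_{34}q_3-\tfrac13Q_3^2(34)\tr\Theta\Big]
+\tfrac23h_2\,Q_3^2(34)\,q_3\Theta q_3\Big\},
\]
where $h_n={\cal D}^{-n}({\cal D}+Q_3^2)^{-1}2uJ_3$. The solutions that vanish at $u=0$ and grow more slowly than $u^2$ are given by
\[
h_0=u^2L_3,\qquad h_1'=uN_3,\qquad Q_3^2h_2''=uL_3+N_3,\qquad h_2'(0)=0,
\]
as differentiation confirms. I now integrate by parts with (\ref{cons}) and use $h_1-(uh_2')'=-2uh_2''$. The boundary terms vanish, and
\begin{equation}
\begin{aligned}
{\cal T}_3={}&M_3\tr(\theta_{12}\theta_{34})+2\Lambda\,v_1\theta_{34}v_2
-2(\tau_{123}\,v_1f_2+\tau_{213}\,v_2f_1)\cdot(v_3F)\\
&+\tfrac23(M_3+U_3)\,G_3+\tfrac43(\Lambda+W_3)\,Z_3.
\end{aligned}\label{T3}
\end{equation}
From the definitions,
\begin{gather*}
\tr(\theta_{12}\theta_{34})=2(P_1+P_2+G_1+G_2),\qquad
v_1\theta_{34}v_2=-S_{132}-S_{231}-Z_3,\\
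(v_1f_2)\cdot(v_3F)=S_{321}+Z_2.
\end{gather*}
The coefficient of $P_1$ in ${\cal T}_3$ is $2(M_3+Q_2^2\Lambda+Q_3^2\tau_{123})$. It equals $4Y_2$, because $Q_3^2\tau_{123}=M_1$ and, by parts, $Q_2^2\Lambda=2Y_2-M_1-M_3$. Comparison with Eq.~(14) of Ref.~\cite{MCLR26} then fixes the normalization $\Pi^T=-\alpha_T\sum_k{\cal T}_k$.

In $\Pi^A+\Pi^T$ the total coefficients of $S_{ijk}$ and $Z_k$ are
\[
s_{ijk}=\tfrac32C\,\tau_{ijk}+2\alpha_T(\Lambda+\tau_{kji}),\qquad
\zeta_k=\tfrac23\alpha_T(\Lambda-2W_k)+2\alpha_T(\tau_{ikj}+\tau_{jki}).
\]
With (\ref{SZ}) I obtain
\begin{equation}
\begin{aligned}
\hP_1^{\rm ex}&=-3CU_3-4\alpha_T(Y_1+Y_2),\\
\hP_4^{\rm ex}&=d_{13}s_{312}+d_{23}s_{321}+(d_{12}-Q_3^2)\zeta_3-2\alpha_T(M_1+M_2)-\tfrac23\alpha_T(M_3+U_3),\\
\hP_7^{\rm ex}&=s_{321}-s_{231}-s_{312},\\
\hP_{17}^{\rm ex}&=\tfrac12(s_{123}+s_{213}+s_{132}+s_{231}-s_{312}-s_{321})-\zeta_3,\\
\hP_{39}^{\rm ex}&=\tfrac12(s_{123}+s_{213}+s_{132}+s_{231}+s_{312}+s_{321}),\\
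\hP_{54}^{\rm ex}&=\tfrac12(s_{213}-s_{123}+s_{231}-s_{132}+s_{321}-s_{312}).
\end{aligned}\label{EX}
\end{equation}

These formulas can be tested at $Q_i=1$. There the known Bessel moments~\cite{MCLR26} are $\Omega=(4\sqrt3\,{\rm Cl}_2(\pi/3)-6)/9\simeq0.11464$ and $U=(1-4\Omega)/3$. Integration by parts gives $V=\Omega+\frac23$, $W=Y=\frac23\Omega$, $M=\tau=\frac13U$ and $\Lambda=2(Y-M)$. The results are listed in Table~\ref{tab}. All fifteen entries agree with Table~2 of Ref.~\cite{MCLR26}, although only two normalizations were taken from that paper. With (\ref{corner}) below, Eqs.~(\ref{QL}) and (\ref{EX}) also reproduce its corner limits, Eqs.~(23)--(25), which test $\hP_{54}$ through crossing.

\begin{table}[ht]
\centering
\caption{Short-distance amplitudes at $Q_1=Q_2=Q_3=1$, where $\hP_{54}=0$. The last column is the fraction of the quark loop reached in Ref.~\cite{MCLR26}, with $\alpha_T=0.013833$.}\label{tab}
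\smallskip
\begin{tabular}{ccccc}
\toprule
&quark loop&axial&tensor&Ref.~\cite{MCLR26}\\
\midrule
$\hP_1$&$-\frac23C$&$-3CU$&$-\frac{16}3\alpha_T\Omega$&$100\%$\\[2pt]
$\hP_4$&$-\frac43CU$&$-\frac12CU$&$-\frac29\alpha_T(12\Omega+13U)$&$108\%$\\[2pt]
$\hP_7$&$-\frac23CU$&$-\frac12CU$&$-\frac23\alpha_T(4\Omega-U)$&$107\%$\\[2pt]
$\hP_{17}$&$\frac43C\Omega$&$\frac12CU$&$\frac29\alpha_T(12\Omega-7U)$&$62\%$\\[2pt]
$\hP_{39}$&$\frac43C(\Omega+U)$&$\frac32CU$&$2\alpha_T(4\Omega-U)$&$98\%$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Finitely many bulk fields cannot suffice.}
By a finite local model I mean a finite sum of convergent tree diagrams in uncut $AdS_5$, whose vertices contain the photon field strength and finitely many derivatives. I use one property of the propagators. The field sourced by photon $k$ and the soft photon has radial profiles of the form $u^p\psi(Q_k^2u)$, where $\psi$ has an expansion in powers and logarithms at zero and grows at most polynomially. This holds for any mass and spin, since the radial equations are of Bessel type. The class includes scalar exchange, nonminimal tensor couplings and $F^4$ contact terms.

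\emph{No finite local model has $\hP_1=\hP_1^{\rm QL}$ on any open set of virtualities.}

Both sides are analytic for positive $Q_i^2$, so equality on an open set would extend to all positive $Q_i^2$. Since $Q_3^2N_3\to1$ as $Q_3\to0$, Eq.~(\ref{QL}) gives
\begin{equation}
\lim_{Q_3\to0}Q_3^2\,\hP_1^{\rm QL}=-C\int_0^\infty du\,L_1L_2
=-C\int_0^1\frac{dx}{xQ_1^2+(1-x)Q_2^2}
=-C\,\frac{\ln(Q_1^2/Q_2^2)}{Q_1^2-Q_2^2}.\label{res}
\end{equation}
This diverges as $Q_2\to0$. I show that in a finite local model the same limit, if it exists, stays bounded.

In (\ref{frame}) choose $\varphi_1=\varphi_2=0$, $e_3=0$ and $F=\beta\omega_\perp$. By (\ref{comp}) the amplitude is then $\sigma\beta\varphi_3(e_1\omega_\perp e_2)\hP_1$. The parity-even part of each diagram contains the factor $\sigma$ explicitly, because $\varphi_3$ is odd under reflections of the momentum plane. Extracting $\hP_1$ therefore introduces no denominator. For these polarizations $v_i=Q_i^2e_i$ for $i=1,2$, so these two photons enter a vertex only through $(u\partial_u)^sJ_i$.

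In a contact diagram, or an exchange in the channel $(14)$ or $(24)$, photon 3 enters through $J_3$, $L_3$ and their $u\partial_u$ derivatives. These are bounded by a constant times $1+|\ln Q_3^2u|$. Another hard photon at the same vertex damps the integral exponentially. Such diagrams are $O(\ln Q_3)$ and do not contribute to the limit.

An exchange in the channel $(34)$ is a finite sum of terms
\[
\text{polynomial}(Q_1^2,Q_2^2)\;Q_3^{2l}\int_0^\infty du\,u^p\,\psi(Q_3^2u)\,(u\partial_u)^{s_1}J_1\,(u\partial_u)^{s_2}J_2,
\]
where $l$ may be negative. Expand $\psi$ at small argument, far enough that the remainder does not contribute to the limit. The coefficient of $1/Q_3^2$ is then a finite sum of polynomials times convergent integrals
\[
\int_0^\infty du\,u^{\tilde p}\,(\ln u)^m\,(u\partial_u)^{s_1}J_1\,(u\partial_u)^{s_2}J_2 .
\]
The last factor is bounded uniformly as $Q_2\to0$, and for $s_2\ge1$ it is uniformly $O(u\ln u)$ at small $u$. At large $u$ the factor with $J_1$ decays exponentially. Each integral therefore stays bounded as $Q_2\to0$, which contradicts (\ref{res}).

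For comparison, axial exchange gives (\ref{res}) with the extra weight $6x(1-x)$ in the $x$ integral. This is the first term in the Gegenbauer expansion of the constant weight. The remaining terms correspond to the twist-two axial operators of spin $3,5,\dots$.

\paragraph{The completed amplitude.}
Equations (\ref{QL}) and (\ref{EX}) express everything that the exchanges miss through the eight integrals (\ref{ints}), and these integrals make sense in the confining background. I therefore define
\begin{equation}
\boxed{\;\hP_a=\hP_a^{\rm hw}+\delta\hP_a,\qquad
\delta\hP_a=\big[\hP_a^{\rm QL}-\hP_a^{\rm ex}\big]_{z_0}-\frac{\lambda_a}{I_0(Q_1z_0)\,I_0(Q_2z_0)\,I_0(Q_3z_0)}\;}\label{result}
\end{equation}
where the bracket is applied to (\ref{QL}) and (\ref{EX}) as written, and $\lambda_a$ is its value at $Q_i=0$. At $Q=0$ the profiles are $J=1$, $L=\ln(u_0/u)$ and $N=u_0-u-uL$. In units $u_0=1$ this gives $V=\frac{11}8$, $\Omega=\frac38$, $U=Y=M=\frac14$, $W=\frac{11}{108}$, $\tau=\frac7{108}$ and $\Lambda=\frac2{27}$. Hence
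\begin{equation}
\begin{gathered}
\lambda_1=\Big(2\alpha_T-\frac C4\Big)u_0^2,\qquad
\lambda_4=\frac43\alpha_Tu_0^2,\qquad
\lambda_7=\Big(\frac{5\alpha_T}{18}-\frac{7C}{216}\Big)u_0^3,\\
\lambda_{17}=\Big(\frac{23C}{216}-\frac{17\alpha_T}{162}\Big)u_0^3,\qquad
\lambda_{39}=\Big(\frac{37C}{216}-\frac{5\alpha_T}6\Big)u_0^3,\qquad\lambda_{54}=0.
\end{gathered}
\end{equation}
No new parameter appears.

The bracket in (\ref{result}) is a quartic bulk vertex. It couples the soft field to three factors, each of which is $F_{\mu\nu}(x,u)$ or one of its radial integrals (\ref{LN}). These integrals place it outside the class excluded above. The last term is a local quartic vertex on the wall, since $J(Q,u_0)=1/I_0(Qz_0)$. Gauge invariance and crossing symmetry among the hard photons are manifest. The amplitude has three further properties.

\begin{enumerate}
\item[(i)] Each $\delta\hP_a$ is meromorphic in $Q_1^2,Q_2^2,Q_3^2$, has at most simple poles at the vector meson masses in each variable, and vanishes at $Q_1=Q_2=Q_3=0$. The pseudoscalar, axial and tensor poles of $\Pi^{\rm hw}$, their residues, and the constants $\hP_a(0,0,0)$ are unchanged.
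\item[(ii)] For every $a$ and all $Q_1,Q_2,Q_3>0$,
\begin{equation}
\lim_{s\to\infty}s^{n_a}\,\hP_a(sQ_1,sQ_2,sQ_3)=\hP_a^{\rm QL}(Q_1,Q_2,Q_3),
\end{equation}
where $n_a=4$ for $a=1,4$ and $n_a=6$ otherwise.
\item[(iii)] For $Q^2=(Q_1^2+Q_2^2)/2\to\infty$ at any fixed $q_3\ne0$, one has $\delta\Pi=O(Q^{-2}\ln Q)$ and $\delta\hP_1=O(Q^{-4}\ln Q)$. The MV terms are of order $Q^{-1}$ and $Q^{-2}$ respectively. Both the longitudinal and the transverse MV limits of $\Pi^{\rm hw}$ are therefore preserved, even at small $Q_3$.
\end{enumerate}

To prove (i), note that $I_0(Qz_0)J$ solves $uy''=Q^2y$ with $y(u_0)=1$ and $y'(u_0)=0$. It is therefore entire in $Q^2$. By (\ref{wall}) it is bounded on $0<u\le u_0$, locally uniformly in $Q^2$. By (\ref{LN}), $I_0L$ and $I_0N$ are also entire, and they grow at most logarithmically as $u\to0$. So each integral (\ref{ints}), taken with the wall, is an entire function divided by $\prod_iI_0(Q_iz_0)$. The zeros of $I_0(Qz_0)$ in $Q^2$ are simple and lie at minus the squared vector meson masses. The value at the origin vanishes by the choice of $\lambda_a$.

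For (ii), use $K_0(x)/I_0(x)\sim\pi e^{-2x}$. The profiles (\ref{wall}) and (\ref{ads}) then differ by at most a power of $Q$ times $e^{-Qz_0}$, uniformly for $z\le z_0$. The part $z>z_0$ of the uncut integrals is exponentially small, and so is the last term of (\ref{result}). Hence $\delta\hP_a=\hP_a^{\rm QL}-\hP_a^{\rm ex}$ up to exponentially small terms. The leading term of $\hP_a^{\rm hw}$ is $\hP_a^{\rm ex}$, which proves the claim.

For (iii), the same estimate lets me drop the wall vertex and use the uncut profiles for photons 1 and 2. With or without the wall, photon 3 satisfies
\[
|J_3|\le c,\qquad|L_3|\le c\,(1+|\ln u|),\qquad|N_3-\nu|\le c\,u\,(1+|\ln u|),
\]
where $c$ is independent of $Q$ and $\nu=N(Q_3,0)$. In the uncut space $\nu=1/Q_3^2$. With the wall, $\nu=\eta/Q_3^2$, where $\eta=1-1/I_0(Q_3z_0)$.

The integrals are concentrated at $u\sim Q^{-2}$. An integral of dimension $-n$ that contains $J_3$, $L_3$ or $N_3-\nu$ is thus $O(Q^{-n}\ln Q)$. By (\ref{comp}) the structure that multiplies it is $O(Q^{n-2})$. Only the terms proportional to $\nu$ can be larger, so
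\begin{equation}
\delta\Pi=\eta\,(\Pi^{\rm QL}-\Pi^A-\Pi^T)+O(Q^{-2}\ln Q).\label{eta}
\end{equation}
It remains to evaluate the terms with $N_3$ in the uncut space. Since $Q_1^2-Q_2^2=O(Q)$, the integrals symmetric in $1\leftrightarrow2$ are
\begin{equation}
Q_3^2V_3\simeq\frac1{Q^2},\qquad Q_3^2U_3\simeq\frac1{3Q^2},\qquad
Q_3^2W_3\simeq Q_3^2\,\frac{\tau_{123}+\tau_{213}}2\simeq\frac1{6Q^4},\label{corner}
\end{equation}
with relative errors $O(Q^{-2}\ln Q)$, while $\tau_{123}-\tau_{213}=O(Q^{-5})$. The terms with $N_3$ in $\delta\hP_1$ are $C(3U_3-V_3)$, so the bound on $\delta\hP_1$ follows.

For the full amplitude, put $D_+=D_{31}+D_{32}$ and
\[
\bar S_+=\bar S_{123}+\bar S_{213}=d_{12}(G_1+G_2)-A_{13}-A_{23}+B_3+H+D_+ .
\]
In (\ref{comp}) the quantities $d_{13},d_{23},\sigma,\varphi_1,\varphi_2$ are $O(Q)$, and $d_{33},m_3,\varphi_3$ are $O(1)$. Hence $A_{31},A_{32}=O(Q^2)$ and $\bar S_{123},\bar S_{213}=O(Q^3)$. Up to $O(Q^{-2}\ln Q)$, Eqs.~(\ref{QL}) and (\ref{PA}) give
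\[
\frac{Q_3^2}C\,\Pi^{\rm QL}=-\frac{P_3}{Q^2}+\frac{2\bar S_+-D_+}{6Q^4},\qquad
\frac{Q_3^2}C\,\Pi^A=-\frac{P_3}{Q^2}+\frac{\bar S_+}{4Q^4}.
\]
The difference is $(\bar S_+-2D_+)/(12Q^4)$. It is $O(Q^{-2})$, because (\ref{comp}) gives
\begin{align*}
\bar S_+-2D_+={}&\big[\{d_{23}m_3;\,d_{12}d_{33}m_3;\,d_{13}d_{33}\}_2+(1\leftrightarrow2)\big]\\
&-2\{d_{33}m_3;\,d_{13}d_{23}m_3;\,d_{13}d_{23}+\sigma^2\}_3=O(Q^2).
\end{align*}
In $\Pi^T$, the profile $N_3$ occurs only in (\ref{T3}). The terms with $\tau$ there are $O(Q^{-2})$, since $v_1f_2=O(Q^3)$ and $v_1f_2+v_2f_1=-q_3\theta_{12}=O(Q^2)$. In the other terms, $\frac23(U_3G_3+2W_3Z_3)$, the leading order cancels by (\ref{corner}) and $Z_3=-Q^2G_3+O(Q^2)$. The right-hand side of (\ref{eta}) is therefore $O(Q^{-2}\ln Q)$, which proves (iii).

By (ii), the amplitude (\ref{result}) reaches exactly $100\%$ in every row of Table~\ref{tab}, for any $\alpha_T$. The agreement also holds at every other ratio of virtualities and includes $\hP_{54}$. In particular it covers the corner behavior of $\hP_{17}$, where the minimal tensor contribution has the wrong sign and cannot be repaired by a change of normalization~\cite{MCLR26}.

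\section{Discussions}

Holographic estimates of the LBL contribution have so far met the short-distance constraints only in part. I have shown that this is unavoidable with finitely many bulk fields and local vertices, although such models can come numerically close. The missing piece is nevertheless a finite sum of single radial integrals. Adding it gives, to my knowledge, the first holographic amplitude that has both the MV limit and the complete leading-order quark-loop limit. Unlike a constituent quark loop, the added term has no quark threshold. Since the matching holds for any $\alpha_T$, the tensor coupling need no longer be tuned to a short-distance constraint and can be taken from two-photon widths.

The result has three limitations. First, I have not carried out the numerical integration of (\ref{result}) in the master formula, so I quote no new value of $a_\mu$. Second, the new vertex is constructed to first order in the soft field, which is all that $g-2$ requires, and it is not derived from a covariant higher-spin action. Third, properties (i)--(iii) do not determine the amplitude uniquely at intermediate virtualities, since further wall vertices with more derivatives leave them intact. I have chosen the five constants $\lambda_a$ so that the low-energy constants of the resonance model are kept. They could instead be fitted to lattice or dispersive results without affecting either short-distance limit.

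\end{document}
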